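\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\newcommand\bA{{\mathbb A}}
\newcommand\bG{{\mathbb G}}
\newcommand\bN{{\mathbb N}}
\newcommand\cO{{\mathcal O}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fu{{\mathfrak u}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\End{\operatorname{End}}
\newcommand\GL{\operatorname{GL}}
\newcommand\id{\operatorname{id}}
\newcommand\Res{\operatorname{Res}}
\newcommand\res{\operatorname{res}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Sym{\operatorname{Sym}}

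\title{The structure of smooth algebraic monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the algebraic monoid structures on affine spaces of all
dimensions, and hence the smooth monoids with zero, in terms of
polynomial group laws subject to degree bounds. Every monoid structure
on $\bA^n$ is an iterated extension of a product of matrix monoids by
simple bimodules if and only if $n \le 6$. In every dimension, a smooth
monoid with zero has a composition series of smooth two-sided ideals.
We also obtain a complete system of invariants for these monoids, and
determine their unit groups.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A monoid structure on the affine space $\bA^n$ is an associative
polynomial product with an identity element. Two kinds of examples are
classical. The first consists of the finite-dimensional associative
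algebras. By Wedderburn's theory, each is obtained from a product of
matrix algebras by successive extensions with simple bimodules as
kernels. The second consists of the polynomial group laws. By a theorem
of Lazard \cite{La55a}, these are unipotent, and hence triangular in
suitable coordinates.

Monoids on affine spaces are the local models of all smooth algebraic
monoids. Indeed, Brion showed in \cite{Br08} that a smooth irreducible
monoid is an induced variety over its kernel, that the fibre is a smooth
monoid with zero, and that this fibre is an affine space. He asked for a
classification of the smooth monoids with zero. Those with a reductive
unit group are the products of matrix monoids, see
\cite[Section 11]{Ti03} and \cite[Remark 3.1.6]{Br08}.

For other unit groups, the known results concern small dimensions or
small unipotent radicals. Arzhantsev, Bragin and Zaitseva classified the
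commutative structures on $\bA^n$ for $n \le 3$ in \cite{ABZ20}. The
non-commutative ones were found by Bilich \cite{Bi21} for $n = 2$, and by
Arzhantsev, Avdeev and Zaitseva \cite{AAZ24} for $n = 3$. Solvable unit
groups with a one-dimensional unipotent radical are treated in
\cite{ABZ20, Za23}.

In this paper, the dimension and the unit group are arbitrary. We first
show that a monoid structure on affine space amounts to a semisimple
algebra $A$, a polynomial bimodule $W$ over $A$, and a group law on $W$
with bounded left and right degrees (Theorem \ref{thm:class}). When
there is a zero, the law is determined up to isomorphism by its Lie
bracket and by finitely many ``resonant'' coefficients (Theorem
\ref{thm:res}). The unit groups that occur are the connected linear
groups whose Levi subgroups are products of general linear groups
(Corollary \ref{cor:units}).

Our main results tell how much of the theorems of Wedderburn and Lazard
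remains true. Call a monoid \emph{triangular} if it is an iterated
extension of $A$ by simple bimodules. Then \emph{all monoid structures on
$\bA^n$ are triangular if and only if $n \le 6$} (Theorem
\ref{thm:six}). Triangularity also holds in every dimension if the
unipotent radical is commutative or has dimension at most $5$ (Theorem
\ref{thm:tri}). The counterexample on $\bA^7$ has a zero and a solvable
unit group. It uses two copies of the quadratic form that appears in
Nagata's automorphism and in Bass's non-triangular action
\cite{Na72, Ba84}.

Thus a smooth monoid may have few smooth quotients. On the other hand,
\emph{every smooth monoid with zero has a composition series of smooth
two-sided ideals} (Theorem \ref{thm:jh}). If the unit group is solvable,
these ideals form a complete flag of affine subspaces in suitable
coordinates.

The proofs use two gradings of the coordinate ring. Left translations
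preserve one of them and right translations preserve the other. For a
commutative monoid the gradings coincide, and this was used to
triangularize derivations in \cite{ABZ20}. The difficulty in general is
that no positive grading need be preserved by both actions.

Our answer to Brion's question is a structure theory rather than a list.
A list would contain all nilpotent Lie algebras and all nilpotent
associative algebras, and we do not determine which values of the
resonant coefficients occur. We do obtain a list, in every dimension,
when the unipotent radical has dimension at most $2$ (Corollary
\ref{cor:two}).

Section 1 constructs coordinates adapted to a Levi subgroup. Section 2
contains the classification by group laws and resonances. Section 3 is
concerned with triangularity and with ideals, and ends with some
applications.

\bigskip

\noindent
{\bf Notation and conventions.}
The ground field $k$ is algebraically closed of characteristic zero, and
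all monoids are irreducible. A smooth monoid with zero is an affine space
by \cite[Corollary 3.1.5]{Br08}.

Unless otherwise stated, $M$ is an algebraic monoid whose underlying
variety is an affine space. We put $R := \cO(M)$. We denote by $G$ the
unit group, by $U$ its unipotent radical, with Lie algebra $\fu$, and by
$L$ a Levi subgroup. So $G = U \rtimes L$, and $L$ is unique up to
conjugacy \cite{Mo56}. Since $G$ is dense in $M$, a closed
$G \times G$-stable subset of $M$ is a two-sided ideal. Likewise, a
$G \times G$-stable subalgebra of $R$ is a sub-bialgebra.

We use freely two properties of unipotent groups. Their orbits in affine
varieties are closed \cite{Ro61}, and their non-zero rational modules
contain non-zero invariants.

\section{Coordinates adapted to a Levi subgroup}

\subsection{The Levi submonoid}

Let $A$ be the closure of $L$ in $M$. The first assertion below comes
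from the usual passage to an associated graded representation.

\begin{lemma}\label{lem:levi}
{\rm (i)} The projection $G \to L$ extends to a retraction of algebraic
monoids $\pi : M \to A$, and $\pi^{-1}(L) = G$.

\smallskip\noindent
{\rm (ii)} $A$ is isomorphic to a product, possibly empty, of matrix
monoids.

\smallskip\noindent
{\rm (iii)} Let $e$ be the zero of $A$. Then $Me = Ue$ and $eM = eU$.
Moreover, $eMe$ is a unipotent group.
\end{lemma}

\begin{proof}
(i) Embed $M$ as a closed submonoid of some $\End(V)$; then
$G = M \cap \GL(V)$, see \cite[Chapter 3]{Pu88}. Choose a filtration of
$V$ by $G$-submodules such that $U$ acts trivially on the successive
quotients, and choose an $L$-stable splitting of it. The elements of $M$
are block triangular. Taking diagonal blocks is a homomorphism which
sends $ul$ to $l$, for $u \in U$ and $l \in L$. So it maps $M$ to $A$ and
is the identity on $A$. It also detects invertibility.

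(ii) As a retract of a smooth variety, $A$ is smooth. Let $e$ be a minimal
idempotent of $A$. The left and right centralizers of $e$ in $L$ are
opposite parabolic subgroups whose product is $L$, by
\cite[Remark 1.3.4 and Section 2.3]{Br08}. Hence both equal $L$, and $e$
is central in $A$. Thus $Ae = eAe$ is a quotient group of $L$.

The variety $Ae$ is a retract of the affine space $M$, so its de Rham
cohomology vanishes in positive degrees. A connected reductive group has
non-zero cohomology in the degree equal to its dimension. So $Ae$ is a
point, that is, $e$ is a zero of $A$. The assertion now follows from
\cite[Remark 3.1.6]{Br08}.

(iii) The orbit $Ue = Ge$ is closed and dense in $Me$; similarly for $eU$.
By \cite[Lemma 1.2.2]{Br08}, the unit group of $eMe$ is
$C_G(e)e = C_U(e)e$. This is a unipotent group, open and closed in $eMe$.
\end{proof}

We regard $A$ as a semisimple algebra with unit group $L$. A
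\emph{polynomial bimodule} is a finite-dimensional vector space $W$ with
commuting left and right algebraic actions of the \emph{monoid} $A$ by
linear maps. It is a semisimple $L \times L$-module. We call $W$
\emph{positive} if $eW = We = 0$.

Fix a central one-parameter subgroup $\theta : \bG_m \to L$ such that
$\theta(t)$ tends to $e$ as $t$ tends to $0$; for instance, the scalars.
We say that $f \in R$ has \emph{left degree} $\lambda(f)$ and \emph{right
degree} $\rho(f)$ if
$$
f(\theta(s)\, m\, \theta(t)) = s^{\lambda(f)} t^{\rho(f)} f(m).
$$
This is a grading of $R$ by $\bN^2$. Left translations preserve $\rho$,
and right translations preserve $\lambda$. If $\rho(f) = 0$, then
$f(m) = f(me)$, so that $f$ is determined by its restriction to $Me$.
Likewise, a function of left degree $0$ is determined by its restriction
to $eM$.

\subsection{Smooth quotients}

Let $S$ be a $G \times G$-stable subalgebra of $R$ which contains
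$\pi^* \cO(A)$ and is a polynomial ring. Then $N := \Spec S$ is a monoid
containing $A$, and we have a homomorphism $\varphi : M \to N$. We call
$N$ a \emph{smooth quotient} of $M$ if $\varphi$ is smooth at $e$. For
example, $A$ is a smooth quotient, since $\pi$ has a section.

\begin{lemma}\label{lem:coord}
For any smooth quotient $N$, there exist a polynomial bimodule $W$ and an
$L \times L$-equivariant isomorphism of varieties $M \cong N \times W$
over $N$, which maps $A$ to $A \times \{0\}$.
\end{lemma}

\begin{proof}
Grade $R$ and $S$ by $\lambda + \rho$. Then $R_0 = \cO(eMe)$, with the
trivial action of $L \times L$. The inclusion $S_0 \subset R_0$
corresponds to a dominant homomorphism from the unipotent group $eMe$ to
an affine monoid. Its image is closed, so it is a surjection of unipotent
groups, and hence is linear in exponential coordinates. Thus $R_0$ is a
polynomial ring, and $R_0 = S_0 \otimes \Sym(E_0)$ for a space $E_0$ of
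functions vanishing at $e$. These functions vanish on $A$, as $eAe = e$.

By equivariance, $\varphi$ is smooth along $Ue$, which contains $eMe$.
The restriction of $\Omega_{M/N}$ to $eMe$ is
$$
\Omega_{R_0/S_0} \oplus P, \quad \text{where} \quad
P := R_+/(R_+^2 + S_+ R).
$$
So $P$ is a projective $R_0$-module, and so are the multiplicity modules
of its $L \times L$-isotypic components. By the Quillen--Suslin theorem
\cite{Qu76}, these are free. Hence $P \cong R_0 \otimes E_1$ for some
$L \times L$-module $E_1$.

Lift $E_1$ equivariantly to $R_+$. Replacing each $f \in E_1$ with
$f - f \circ \pi$, we may assume that $E_1$ vanishes on $A$. By induction
on the degree, $S$ and $E := E_0 \oplus E_1$ generate $R$. Since
$\dim E = \dim M - \dim N$, we obtain $R = S \otimes \Sym(E)$. Take for
$W$ the dual of $E$.
\end{proof}

\section{The classification}

\subsection{Bounded group laws}

Let $A$ be a semisimple algebra with unit group $L$, and $W$ a polynomial
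bimodule. In this section, \emph{equivariant} refers to the action of $L$
by conjugation, $x \mapsto axa^{-1}$. An equivariant polynomial map
$F : W \times W \to W$ is \emph{bounded} if
$$
(a,x,b,y) \longmapsto a\, F(a^{-1}x,\, yb^{-1})\, b
$$
extends from $(L \times W)^2$ to a morphism on $(A \times W)^2$. Likewise,
an equivariant polynomial map $f : W \to W'$ between polynomial bimodules
is \emph{bounded} if $(a,x) \mapsto a f(a^{-1}x)$ extends to $A \times W$.
The homogeneous components of a bounded map are bounded.

A \emph{bounded law} is a bounded map $F$ which is a group law on $W$ with
identity element $0$. We then denote by $M(A,W,F)$ the affine space
$A \times W$ with the product
\begin{equation}\label{eqn:prod}
(a,x)(b,y) = \bigl( ab,\; a\, F(a^{-1}x,\, yb^{-1})\, b \bigr).
\end{equation}
For $F(x,y) = x + y$ we obtain the \emph{split} monoid, with product
$(ab,\, xb + ay)$.

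\begin{theorem}\label{thm:class}
{\rm (i)} $M(A,W,F)$ is an algebraic monoid with unit group
$(W,F) \rtimes L$. It has a zero if and only if $W$ is positive.

\smallskip\noindent
{\rm (ii)} Every monoid structure on an affine space is isomorphic to
some $M(A,W,F)$.

\smallskip\noindent
{\rm (iii)} $M(A,W,F) \cong M(A',W',F')$ if and only if, after identifying
$A$ with $A'$ by some isomorphism of algebras, there is a group
isomorphism $f : (W,F) \to (W',F')$ such that $f$ and $f^{-1}$ are
bounded. In that case, the bimodules $W$ and $W'$ are isomorphic.
\end{theorem}

\begin{proof}
(i) The map $(u,a) \mapsto (a,ua)$ identifies $(W,F) \rtimes L$ with
$L \times W$, compatibly with products. So (\ref{eqn:prod}) is a monoid
structure, by density, and its unit group is $L \times W$. The group
$(W,F)$ is unipotent by \cite{La55a}.

If $W$ is positive, then $e = (0,0)$ is a zero. Conversely, a zero lies in
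$Me = Ue$, and hence equals $e$. This gives $eW = We = 0$.

(ii) Lemma \ref{lem:coord} with $N = A$ yields $M = A \times W$, where
$\pi$ is the projection and $a(b,x)c = (abc,axc)$. Then
$U = \pi^{-1}(1) = \{1\} \times W$; let $F$ be its group law. For
$a,b \in L$, we have $(a,x) = a \cdot (1,a^{-1}x)$ and
$(b,y) = (1,yb^{-1}) \cdot b$. This proves (\ref{eqn:prod}), and shows
that $F$ is bounded.

(iii) Let $\Phi$ be an isomorphism. After composing with an inner
automorphism, we may assume that $\Phi(L) = L'$, so that $\Phi(A) = A'$.
The centre of $A$ is a product of copies of the multiplicative monoid
$k$, and the automorphisms of such a product permute the factors. So
$\Phi\vert_A$ commutes with scalars. It is therefore linear, and hence an
isomorphism of algebras.

Let $f := \Phi\vert_U$. Then $\Phi(a,x) = (a, af(a^{-1}x))$ for $a \in L$.
Thus $f$ is bounded, and so is $f^{-1}$ by symmetry. Conversely, this
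formula defines an isomorphism whenever $f$ is as in the statement.
Finally, $\Phi$ identifies the tangent spaces $A \oplus W$ and
$A \oplus W'$ at $e$ as $L \times L$-modules.
\end{proof}

\begin{remark}\label{rem:lines}
Write $a = (a_1,\ldots,a_r)$ according to the simple factors of $A$, and
put $a^{\nu} := \prod_j \det(a_j)^{\nu_j}$ for $\nu \in \bN^r$. Assume
that $W$ is a sum of one-dimensional bimodules, as is always the case
when $G$ is solvable. Then $W$ has a basis $(w_i)$ with
$a w_i b = a^{\lambda_i} b^{\rho_i} w_i$, where
$\lambda_i, \rho_i \in \bN^r$. For a multi-index $\alpha$, put
$\lambda(\alpha) := \sum_i \alpha_i \lambda_i$, and define $\rho(\alpha)$
similarly. Then $F$ is equivariant and bounded exactly when each monomial
$x^{\alpha} y^{\beta}$ in its $i$-th coordinate satisfies
\begin{equation}\label{eqn:bounds}
\lambda(\alpha) \le \lambda_i, \qquad \rho(\beta) \le \rho_i, \qquad
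(\lambda - \rho)(\alpha + \beta) = \lambda_i - \rho_i,
\end{equation}
the order being componentwise. The product (\ref{eqn:prod}) is obtained
by multiplying that monomial by
$a^{\lambda_i - \lambda(\alpha)} b^{\rho_i - \rho(\beta)}$.

For example, let $A = k$ and $\lambda_i = \rho_i = 1$ for all $i$. The
bounded laws are then the maps $x + y + xy$, where $xy$ is a nilpotent
associative bilinear product.
\end{remark}

\subsection{Resonances}

For a polynomial map $f : W \to W$, put
$$
\delta f(x,y) := f(x+y) - f(x) - f(y).
$$
If $f$ is bounded, then so is $\delta f$. Indeed, if $\tilde f$ denotes
the extension of $af(a^{-1}x)$, then
$a f(a^{-1}x + yb^{-1}) b = \tilde f(ab,\, xb + ay)$ by equivariance. The
failure of the converse is measured by
$$
\Res_m(W) := \{ f ~\vert~ \delta f \text{ is bounded} \} \big/
\{ f ~\vert~ f \text{ is bounded} \},
$$
where $f$ runs over the equivariant maps that are homogeneous of degree
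$m$. We put $\Res(W) := \bigoplus_{m \ge 2} \Res_m(W)$.

In the setting of Remark \ref{rem:lines}, the space $\Res(W)$ has a basis
of \emph{resonant monomials}. These are the maps $x^{\alpha} w_i$ of
degree at least $2$ such that
\begin{equation}\label{eqn:res}
\begin{gathered}
(\lambda - \rho)(\alpha) = \lambda_i - \rho_i, \qquad
\lambda(\alpha) \not\le \lambda_i, \\
\lambda(\gamma) \le \lambda_i \ \text{ and } \ \rho(\gamma) \le \rho_i
\ \text{ for each proper divisor } x^{\gamma} \text{ of } x^{\alpha}.
\end{gathered}
\end{equation}
This follows from (\ref{eqn:bounds}) and the binomial formula.

Assume now that $W$ is positive. Let $f$ be a bounded map of the form
$\id + (\text{terms of degree} \ge 2)$. Then
$(a,x) \mapsto (a,\tilde f(a,x))$ preserves a positive grading and is
tangent to the identity at the origin. So it is an automorphism, and $f$
has a bounded inverse. Two laws related by such an $f$ are called
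\emph{strictly isomorphic}. We classify them degree by degree, following
Lazard's method for formal groups \cite{La55b}.

\begin{theorem}\label{thm:res}
Let $W$ be positive. Then $\Res(W)$ is finite-dimensional. Moreover, one
can assign to each bounded law $F$ a vector $\res(F) \in \Res(W)$,
depending polynomially on the coefficients of $F$, with the following
property. Two bounded laws $F$ and $F'$ are strictly isomorphic if and
only if they define the same Lie bracket on $W$ and $\res(F) = \res(F')$.
\end{theorem}

\begin{proof}
Restricting the actions to the scalars of $A$ and using
(\ref{eqn:bounds}), we see that the degrees of bounded maps
$W \times W \to W$ have an upper bound. Since $\delta$ is injective in
each degree $m \ge 2$, this gives the first assertion.

Let $B^1_m$ and $B^2_m$ be the spaces of bounded homogeneous maps of degree
$m$ in one and two arguments. Choose a complement $N_m$ of
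$\delta B^1_m$ in $B^2_m$. Also choose a linear map
$p_m : B^2_m \to \Res_m(W)$ which sends $\delta f$ to the class of $f$
whenever $\delta f \in B^2_m$. Write $F = x + y + F_2 + F_3 + \cdots$, and
call $F$ \emph{reduced} if $F_m \in N_m$ for all $m$.

A change of coordinates $\id + f_m + (\text{higher terms})$ adds
$\delta f_m$ to $F_m$, and leaves the lower terms unchanged. Hence $F$ is
strictly isomorphic to a unique reduced law $F^{\rm red}$, obtained in
finitely many polynomial steps. Put
$\res(F) := (p_m(F^{\rm red}_m))_m$. This vector and the bracket
$F_2(x,y) - F_2(y,x)$ depend only on the strict isomorphism class.

Let $F \ne F'$ be reduced laws with the same bracket, and let $m$ be the
first degree in which they differ. By associativity, $F_m - F'_m$ is a
$2$-cocycle of the additive group $W$ with trivial coefficients. It is
symmetric if $m = 2$. In characteristic zero, $H^2(W,k)$ consists of the
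classes of alternating bilinear forms \cite[I.4]{Ja03}. So
$F_m - F'_m = \delta f$ for a homogeneous map $f$, which is unique and
hence equivariant. As $\delta f$ is a non-zero element of $N_m$, the map
$f$ is not bounded. Therefore $p_m(F_m) \ne p_m(F'_m)$.
\end{proof}

\section{Composition series}

\subsection{Triangular monoids}

We call $M$ \emph{triangular} if $M \cong M(A,W,F)$, where
$W = W_1 \oplus \cdots \oplus W_s$ is a sum of simple bimodules and the
component of $F$ in $W_j$ has the form
$$
x_j + y_j + c_j(x_1,\ldots,x_{j-1};\, y_1,\ldots,y_{j-1}).
$$
Then each $M_j := A \times W_1 \times \cdots \times W_j$ is a monoid. Its
product has the form
$$
(n,x)(n',y) = \bigl(nn',\; x\,\pi(n') + \pi(n)\,y + c(n,n')\bigr),
$$
where $n,n' \in M_{j-1}$ and $c$ is a polynomial $2$-cocycle of $M_{j-1}$
with values in $W_j$.

To construct such a tower, we try to enlarge a given smooth quotient
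$N = \Spec S$. Let $K \subset U$ be the fibre of $M \to N$ through $1$. It
is a connected normal subgroup of $G$; we denote its Lie algebra by $\fk$.

Consider the bigraded $G \times G$-module $Q := R/S$. By Lemma
\ref{lem:coord}, $R = S[z_1,\ldots,z_d]$ for bihomogeneous indeterminates
$z_i$, where $d = \dim K$. Each $f \in Q$ has a relative differential
$$
df = \sum_i \frac{\partial f}{\partial z_i}\, dz_i \in \Omega_{M/N},
$$
which is non-zero if $f \ne 0$. We call $f$ a \emph{variable} if $df$ does
not vanish at $e$. We call $f$ \emph{left invariant}, \emph{right
invariant} or \emph{bi-invariant} if it is fixed in $Q$ by the
corresponding translations from $U$.

\begin{proposition}\label{prop:key}
Assume that $K$ is non-trivial and that $Q$ contains no bi-invariant
variable. Then:

\smallskip\noindent
{\rm (i)} $U$ is not commutative, and $\theta$ has both positive and
negative weights in $\fu/\fk$.

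\smallskip\noindent
{\rm (ii)} $\dim K \ge 4$.
\end{proposition}

\begin{proof}
Let $\lambda_0$ and $\rho_0$ be the smallest left and right degrees
occurring in $Q$. We begin with the following observation.

\smallskip

$(*)$ \emph{A non-zero left invariant $f$ of right degree $\rho_0$ is a
variable. So is a non-zero right invariant of left degree $\lambda_0$.}

\smallskip

Indeed, each $\partial f/\partial z_i$ is zero or has right degree $0$, so
it is determined by its restriction to $Me$. If $df$ vanishes at $e$, then
by invariance it vanishes on $Ue = Me$, and hence $f = 0$. The second
statement is symmetric.

(i) Write $\fu = \bigoplus_n \fu_n$, where $\Ad\theta(t)$ acts on $\fu_n$
by $t^n$. Infinitesimal right translation by $\fu_n$ adds $n$ to the right
degree. Infinitesimal left translation by $\fu_n$ subtracts $n$ from the
left degree. So the part of $Q$ of right degree $\rho_0$ is stable under
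left translation by $U$, and under right translation by
$\exp(\fu_{\le 0})$. It contains a non-zero bihomogeneous element $x$
fixed by both groups. Symmetrically, there is a non-zero bihomogeneous $y$
of left degree $\lambda_0$, which is right invariant and is fixed under
left translation by $\exp(\fu_{\ge 0})$.

By $(*)$, both $x$ and $y$ are variables. So $x$ is not right invariant,
and $y$ is not left invariant.

For $f \in Q$, let $\bar f \in \fk^*$ be the value of $df$ at $1$. If $f$
is left invariant and $u \in U$, then $f(mu) \equiv f(u^{-1}mu)$ modulo
$S$, as functions of $m$. Hence right translation of $f$ corresponds to
the coadjoint action on $\bar f$.

Choose $u \in U$ such that $x(\cdot\, u) - x \ne 0$. This element is left
invariant, and $UL$ is dense in $M$. So its differential is non-zero at
some $l \in L$. Replacing $x$ with $x(l\,\cdot)$, which has the same
invariance properties and the same bidegree, we may assume that $l = 1$.
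Then $\bar x$ is killed by $\fu_{\le 0}$, but not by $\fu$.

Also, $\bar x$ is killed by $\fk$. Indeed, the functions of $S$ are
constant on $K$. So left invariance implies that $g \mapsto x(g) - x(1)$
is a homomorphism $K \to \bG_a$.

In the same way, we may assume that $\bar y$ is killed by $\fu_{\ge 0}$
and by $\fk$, but not by $\fu$. Thus there exist weight vectors
$\xi \in \fu_{>0}$ and $\eta \in \fu_{<0}$, both outside $\fk$, such that
\begin{equation}\label{eqn:xieta}
\xi \bar x \ne 0, \qquad \xi \bar y = 0, \qquad
\eta \bar x = 0, \qquad \eta \bar y \ne 0.
\end{equation}
This proves (i).

(ii) By (\ref{eqn:xieta}), $\bar x$ and $\bar y$ are linearly independent
modulo the non-zero subspace $(\fk^*)^U$. So $\dim K \ge 3$. Suppose that
$\dim K = 3$. Then $(\fk^*)^U$ is a line.

The span of the right $U$-translates of $x$ contains a non-zero
bi-invariant $p$, and $\lambda(p) = \lambda(x)$. Likewise, there is a
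non-zero bi-invariant $q$ with $\rho(q) = \rho(y)$. By assumption, neither
$p$ nor $q$ is a variable. In view of $(*)$, we get
$\lambda(x) = \lambda(p) > \lambda_0 = \lambda(y)$.

A bihomogeneous variable has the bidegree of one of $z_1,z_2,z_3$. As the
bidegrees of $x$ and $y$ differ, we may assume that they are those of
$z_1$ and $z_2$ respectively. Now $dp$ vanishes at $e$, and hence on
$eU = eM$. Since $\partial p/\partial z_1$ has left degree $0$, it follows
that $\partial p/\partial z_1 = 0$. Symmetrically,
$\partial q/\partial z_2 = 0$.

For any $l \in L$, the translates $p(l\,\cdot)$ and $q(l\,\cdot)$ are
bi-invariant. So their differentials at $1$ lie on the line $(\fk^*)^U$.
Thus $dp \wedge dq$ vanishes on $L$, hence on $UL$, hence everywhere. As
$dq \ne 0$, we deduce that $\partial p/\partial z_2 = 0$.

So $p$ is represented by an element of $S[z_3]$ outside $S$. Then $S[z_3]$
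is the algebraic closure in $R$ of the $U \times U$-stable subalgebra
$S[p]$. Hence $S[z_3]$ is stable as well. An automorphism of $S[z_3]$
which preserves $S$ maps $z_3$ to $cz_3 + s$, where $c \in k^*$ and
$s \in S$. Since $U \times U$ has no non-trivial character, $z_3$ is a
bi-invariant variable. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:tri}
The monoid $M$ is triangular in each of the following cases:

\smallskip\noindent
{\rm (i)} $\dim U \le 5$.

\smallskip\noindent
{\rm (ii)} $U$ is commutative.

\smallskip\noindent
{\rm (iii)} For some choice of $\theta$, its weights in $\fu$ are all
non-negative or all non-positive.
\end{theorem}

\begin{proof}
Let $N = \Spec S$ be a smooth quotient with $S \ne R$. By Proposition
\ref{prop:key}, there is a bi-invariant variable. So the
$L \times L$-equivariant map $f \mapsto df(e)$ is injective on some simple
submodule of $Q$ consisting of bi-invariants. Lift this submodule to a
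submodule $E \subset R$. Replacing $f$ with $f - f \circ \pi$, we may
assume that $E$ vanishes on $A$. Then $S[E] = S \otimes \Sym(E)$ is
$G \times G$-stable, and defines a larger smooth quotient.

Starting from $A$ and repeating this step, we obtain modules
$E_1,\ldots,E_s$ and an $L \times L$-equivariant isomorphism
$M \cong A \times E_1^* \times \cdots \times E_s^*$. Let $f \in E_j$ and
$u,u' \in U$. By left invariance, $f(uu') - f(u) - f(u')$ depends on $u'$
only through $E_1,\ldots,E_{j-1}$. By right invariance, the same holds for
$u$. So the law of $U$ has the required form.
\end{proof}

\subsection{A non-triangular monoid}

We now show that the bound in Theorem \ref{thm:tri} (i) is sharp.

\begin{example}\label{ex:seven}
Let $A = k$. Let $W$ have coordinates $u,v,x,y,z,w$, with the following
left and right degrees:
$$
\begin{array}{c|cccccc}
 & u & v & x & y & z & w \\ \hline
\lambda & 1 & 10 & 5 & 2 & 3 & 9 \\
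\rho & 10 & 1 & 2 & 5 & 9 & 3
\end{array}
$$
Put $p := z - y^2$ and $q := w - x^2$, so that $u,v,x,y,p,q$ are also
coordinates on $W$. We use primes for the second factor and double primes
for the product. Define a group law by requiring that $u,v,p,q$ be
additive and that
$$
x'' = x + x' + p\,v', \qquad y'' = y + y' + u\,q'.
$$
This is a direct product of two Heisenberg groups. For the remaining
coordinates, we find
\begin{align*}
z'' &= z + z' + 2yy' + 2(y+y')\,u\,q' + u^2 q'^2, \\
w'' &= w + w' + 2xx' + 2(x+x')\,p\,v' + p^2 v'^2.
\end{align*}

The weights $\lambda - \rho$ of $u,v,x,y,p,q$ are $-9,9,3,-3,-6,6$, so the
law is equivariant. The monomials of $p$ have left degree at most $4$, and
those of $q$ have right degree at most $4$. The inequalities
(\ref{eqn:bounds}) follow at once for $x''$ and $y''$. In $z''$, the
factors $y$, $u$, $yu$, $u^2$ have left degrees $2,1,3,2$, and the factors
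$y'$, $q'$, $y'q'$, $q'^2$ have right degrees at most $5,4,9,8$. These are
within the bounds $3$ and $9$. The case of $w''$ is symmetric.

So the law is bounded, and defines a monoid with zero on $\bA^7$ whose
unit group is solvable. If $t$ denotes the coordinate on $A$, the product
of this monoid satisfies
\begin{equation}\label{eqn:seven}
\begin{aligned}
x'' &= t'^2 x + t^5 x' + t t'\, (tz - y^2)\, v', \\
y'' &= t'^5 y + t^2 y' + t t'\, u\, (t'w' - x'^2).
\end{aligned}
\end{equation}
\end{example}

\begin{theorem}\label{thm:six}
Every monoid structure on $\bA^n$ is triangular if $n \le 6$. For each
$n \ge 7$, there is a non-triangular monoid structure on $\bA^n$ having a
zero and a solvable unit group.
\end{theorem}

\begin{proof}
Let $n \le 6$. If $L$ is non-trivial, then $\dim U \le 5$. Otherwise,
$\theta$ is trivial. In both cases, Theorem \ref{thm:tri} applies.

For $n \ge 7$, add to the group law of Example \ref{ex:seven} another
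$n - 7$ additive coordinates of bidegree $(3,3)$. Suppose that the
resulting monoid is triangular. Since $A = k$, there are then coordinates
$f_1,\ldots,f_n$, vanishing at $0$, such that each subalgebra
$R_j := k[f_1,\ldots,f_j]$ is $G \times G$-stable. In particular, $R_j$ is
bigraded. Let $C_j$ be the span of the linear parts of $f_1,\ldots,f_j$.
This is a bigraded space of linear forms, of dimension $j$.

We claim that $x \in C_j$ implies $y \in C_j$. The only monomial of
bidegree $(5,2)$ is $x$. So $x \in C_j$ gives $x \in R_j$. By
(\ref{eqn:seven}), some right translate of $x$ equals $x + t(tz - y^2)$.
Thus $t(tz - y^2) \in R_j$. Since $R$ is a polynomial ring over $R_j$, the
factor $tz - y^2$ lies in $R_j$. The lowest order term of any element of
$R_j$ lies in $\Sym(C_j)$, and $tz - y^2$ is a non-degenerate quadratic
form in $t,y,z$. Hence $y \in C_j$.

Symmetrically, $y \in C_j$ implies $x \in C_j$. So for some $j$, both $x$
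and $y$ lie in $C_j$ and neither lies in $C_{j-1}$. As their bidegrees
differ, they are independent modulo $C_{j-1}$. This contradicts the
equality $\dim C_j/C_{j-1} = 1$.
\end{proof}

\subsection{Smooth ideals}

In this subsection, $M$ has a zero, denoted by $0$. Then $e = 0$, and
every non-constant bihomogeneous function has positive left and right
degrees.

Let $X \ne \{0\}$ be a smooth closed two-sided ideal of $M$, and let
$\fm \subset \cO(X)$ be the maximal ideal of $0$. By the graded Nakayama
lemma, any bihomogeneous lift of a basis of $\fm/\fm^2$ is a coordinate
system on $X$. Let $J \subset \fm$ be the space of functions invariant
under left translation by $U$. It is non-zero and bigraded. Let $J_{\min}$
be its part of smallest \emph{left} degree.

\begin{lemma}\label{lem:var}
We have $J_{\min} \cap \fm^2 = 0$.
\end{lemma}

\begin{proof}
Otherwise, this intersection contains a non-zero bihomogeneous function
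$p$. Let $\fn$ be the Lie algebra of those derivations of $\cO(X)$ which
kill $p$ and are sums of derivations of negative right degree. The
functions of bounded right degree form finite-dimensional spaces. So $\fn$
is finite-dimensional and acts nilpotently on each of these spaces. It is
therefore the Lie algebra of a unipotent group acting on $X$.

Let $Y$ be the orbit of $0$ under this group. It is a smooth closed
subvariety of $X$. Its ideal $I$ is stable under $\fn$, and is non-zero
because it contains $p$.

Left translations by $U$ fix $0$ and $p$, and preserve the right degree.
So they normalize $\fn$ and preserve $I$. Left and right translations by
$\theta(\bG_m)$ fix $0$ and normalize $\fn$ as well, so that $I$ is
bigraded. Hence the part of $I$ of smallest \emph{right} degree contains a
non-zero bihomogeneous function $y \in J$.

By minimality, $y \notin \fm I$. Since $X$ and $Y$ are smooth at $0$, we
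have $\fm I = I \cap \fm^2$. So $y \notin \fm^2$, and $y$ is a member of a
bihomogeneous coordinate system.

By the definition of $J_{\min}$, we have $\lambda(y) \ge \lambda(p)$. As
$p \in \fm^2$ and all coordinates have positive left degree, $y$ does not
occur in $p$. Thus $\partial/\partial y$ belongs to $\fn$. Applying it to
$y \in I$ gives $1 \in I$, which is absurd.
\end{proof}

\begin{theorem}\label{thm:jh}
Let $M$ be a smooth algebraic monoid with zero. Then there exist simple
polynomial bimodules $V_1,\ldots,V_s$ and an $L \times L$-equivariant
isomorphism of varieties
$$
M \cong V_1 \oplus \cdots \oplus V_s
$$
such that each subspace $V_j \oplus \cdots \oplus V_s$ is a two-sided
ideal of $M$. If $G$ is solvable, these ideals form a complete flag.
\end{theorem}

\begin{proof}
Let $X$ be as above. The space $J_{\min}$ is stable under left translation
by $L$ and under right translation by $G$. So it contains a simple
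$L \times L$-submodule $E$ fixed pointwise by $U \times U$. By Lemma
\ref{lem:var}, a basis of $E$ is part of a bihomogeneous coordinate system
on $X$. Hence the zero scheme of $E$ is an affine space. It is
$G \times G$-stable, and so it is a two-sided ideal.

Starting from $X = M$ and iterating until we reach $\{0\}$, we obtain
simple modules $E_1,\ldots,E_s$. Lift them equivariantly to $R$. Their sum
maps isomorphically onto the cotangent space of $M$ at $0$, and hence
generates $R$ freely. Take $V_j := E_j^*$. If $G$ is solvable, then $L$ is
a torus and each $V_j$ is a line.
\end{proof}

The $V_j$ are the simple summands of the tangent space of $M$ at $0$. So
they are unique up to order.

\subsection{Some applications}

We first determine the unit groups.

\begin{corollary}\label{cor:units}
A connected linear algebraic group $G = U \rtimes L$ is the unit group of
a monoid structure on an affine space if and only if $L$ is a product,
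possibly empty, of general linear groups. If this product is not empty,
the monoid may be chosen to have a zero.
\end{corollary}

\begin{proof}
The condition is necessary by Lemma \ref{lem:levi}. If $L$ is trivial, we
take $M = U$. Otherwise, let $A$ be the corresponding product of matrix
algebras. Let $\chi$ be a positive power of the product of the
determinants, so large that $a \mapsto \chi(a)\Ad(a) \in \End(\fu)$
extends to $A$ and vanishes at $0$.

Choose an $L$-stable splitting $\fu = \bigoplus_{j \ge 1} W_j$ of the lower
central series. Make $\fu$ a positive bimodule by putting
$axb := \chi(ab)^j \Ad(a)x$ for $x \in W_j$. Conjugation is then the
adjoint action.

The Campbell--Hausdorff law is a sum of equivariant multilinear terms $P$.
Each takes values in some $W_l$, and is evaluated on components of $x$ and
$y$ whose indices add up to $i$ and $j$ respectively, where $i + j \le l$.
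We have
$$
a\, P(a^{-1}x,\, yb^{-1})\, b
= \chi(a)^{l-i} \chi(b)^{l-j}\, P(x, \Ad(a)y).
$$
This is regular in $a$ and $b$, because $P$ has at most $j \le l - i$
arguments coming from $y$. So the law is bounded, and Theorem
\ref{thm:class} applies.
\end{proof}

The next result extends the list of \cite{AAZ24} to all dimensions. For
$A = k$, the resonance condition is the condition defining the
``compatible quadruples'' of that paper.

\begin{corollary}\label{cor:two}
Assume that $\dim U \le 2$. Then $M$ is isomorphic either to a split
monoid, or to $M(A,\, kw_1 \oplus kw_2,\, F)$ with
$$
F(x,y) = \bigl(x_1 + y_1,\; x_2 + y_2 + (x_1+y_1)^m - x_1^m - y_1^m\bigr),
$$
where $x_1^m w_2$ is a resonant monomial in the sense of
{\rm (\ref{eqn:res})}.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:tri}, we may assume that the law is triangular. If $W$
is zero or simple, then $M$ is split. Otherwise, $W$ is a sum of two
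lines, and $c_2(x_1,y_1)$ is a $2$-cocycle of $\bG_a$. So
$c_2 = \sum_{m \ge 2} \gamma_m\, \delta(x_1^m)$, where each term is
equivariant and bounded.

If the map $x_1^m w_2$ is bounded, we remove the corresponding term by the
change of coordinates $x_2 \mapsto x_2 - \gamma_m x_1^m$. The remaining
terms are resonant. By (\ref{eqn:res}) there is at most one of them, and
we may rescale its coefficient to $1$.
\end{proof}

Finally, we combine Theorem \ref{thm:class} with
\cite[Corollaries 2.3.2 and 3.1.5]{Br08}. These hold for non-affine
monoids as well, by \cite[Section 3.1]{Br08}.

\begin{corollary}
Let $M$ be a smooth irreducible algebraic monoid, not necessarily affine,
with unit group $G$ and a minimal idempotent $e$. Then the stabilizer
$M_e = \{ x \in M ~\vert~ xe = ex = e \}$ is isomorphic to $M(A,W,F)$ for
a bounded law $F$ on a positive bimodule $W$, and
$$
M \cong C_G^r(e) \times^{G_e} M(A,W,F) \times^{G_e} G_e^{\ell}.
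$$
Here $G_e = G \cap M_e$, $G_e^{\ell} = \{ g \in G ~\vert~ ge = e \}$ and
$C_G^r(e) = \{ g \in G ~\vert~ eg = ege \}$. The fibre $M_e$ has a
composition series of smooth ideals. It is triangular whenever the kernel
of $M$ has codimension at most $6$.
\end{corollary}

\begin{thebibliography}{AAZ24}

\bibitem[AAZ24]{AAZ24} I.~Arzhantsev, R.~Avdeev and Yu.~Zaitseva,
\emph{Algebraic monoid structures on the affine 3-space},
arXiv:2412.09559.

\bibitem[ABZ20]{ABZ20} I.~Arzhantsev, S.~Bragin and Yu.~Zaitseva,
\emph{Commutative algebraic monoid structures on affine spaces},
Commun. Contemp. Math. {\bf 22} (2020), 1950064.

\bibitem[Ba84]{Ba84} H.~Bass,
\emph{A non-triangular action of $\bG_a$ on $\bA^3$},
J. Pure Appl. Algebra {\bf 33} (1984), 1--5.

\bibitem[Bi21]{Bi21} B.~Bilich,
\emph{Classification of noncommutative monoid structures on normal affine
surfaces}, arXiv:2106.04884.

\bibitem[Br08]{Br08} M.~Brion,
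\emph{Local structure of algebraic monoids},
Mosc. Math. J. {\bf 8} (2008), 647--666.

\bibitem[Ja03]{Ja03} J.~C.~Jantzen,
\emph{Representations of Algebraic Groups}, 2nd edition,
Math. Surveys Monogr. {\bf 107}, Amer. Math. Soc., 2003.

\bibitem[La55a]{La55a} M.~Lazard,
\emph{Sur la nilpotence de certains groupes alg\'ebriques},
C. R. Acad. Sci. Paris {\bf 241} (1955), 1687--1689.

\bibitem[La55b]{La55b} M.~Lazard,
\emph{Lois de groupes et analyseurs},
Ann. Sci. \'Ecole Norm. Sup. (3) {\bf 72} (1955), 299--400.

\bibitem[Mo56]{Mo56} G.~D.~Mostow,
\emph{Fully reducible subgroups of algebraic groups},
Amer. J. Math. {\bf 78} (1956), 200--221.

\bibitem[Na72]{Na72} M.~Nagata,
\emph{On Automorphism Group of $k[x,y]$}, Kinokuniya, Tokyo, 1972.

\bibitem[Pu88]{Pu88} M.~S.~Putcha,
\emph{Linear Algebraic Monoids},
London Math. Soc. Lecture Note Series {\bf 133},
Cambridge University Press, 1988.

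\bibitem[Qu76]{Qu76} D.~Quillen,
\emph{Projective modules over polynomial rings},
Invent. Math. {\bf 36} (1976), 167--171.

\bibitem[Ro61]{Ro61} M.~Rosenlicht,
\emph{On quotient varieties and the affine embedding of certain
homogeneous spaces},
Trans. Amer. Math. Soc. {\bf 101} (1961), 211--223.

\bibitem[Ti03]{Ti03} D.~A.~Timashev,
\emph{Equivariant compactifications of reductive groups},
Sb. Math. {\bf 194} (2003), 589--616.

\bibitem[Za23]{Za23} Yu.~Zaitseva,
\emph{Affine monoids of corank one}, arXiv:2312.08316.

\end{thebibliography}
\end{document}
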